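\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rm}
\newtheorem{rem}[thm]{Remark}}

\newcommand{\ra}{\rightarrow}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\oM}{{\overline M}}

\title{On the effective cone of $\oM_{0,6}$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

On a smooth projective variety, a family of irreducible curves sweeping
out a prime divisor has nonnegative degree on every other prime divisor.
Each such family thus imposes a linear inequality on any generators of
the effective cone that remain to be found. These inequalities are often
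easy to write down. When the Picard number is large, the hard part is to
show that they leave no room for a new generator.

The moduli space $\oM_{0,6}$ of stable six-pointed rational curves, a
threefold of Picard number $16$, is a basic example. Keel and Vermeire
\cite{Ve} discovered that its $25$ boundary divisors do not generate the
effective cone. Their construction gives $15$ further divisors
$F_\sigma$, the closures of the loci in $M_{0,6}$ fixed by the products
$\sigma\in\fS_6$ of three disjoint transpositions. Hassett and Tschinkel
\cite{HT} proved that these $40$ divisors do generate.

We know of three proofs of this theorem. The original one finds the
$3905$ extremal rays of the dual cone by computer, and decomposes a
representative of each of the $25$ orbits into curves moving in the
boundary. Castravet \cite{Ca} deduces the theorem from her determination
of generators for the Cox ring, which requires a long analysis of the
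lifting of sections from a boundary divisor. Jovinelly \cite{Jo} avoids
computing the dual cone. He develops an algorithm that searches through
the minimal collections of negative curves generating a nef class, and
carries it out by hand. Each of these papers obtains more than the
effective cone (respectively the coextremal rays, the Cox ring and the
rational contractions of fiber type); we do not address those results.

\

The purpose of this note is to give a short proof of the theorem of
Hassett and Tschinkel (Theorem~\ref{thm:main}). It uses the blow-up
description of $\oM_{0,6}$, four families of lines and conics, and the
existence of a supporting hyperplane. No rays or faces are enumerated,
and the effective cones of the surfaces in $\oM_{0,6}$ are not needed.

The idea is as follows. A missing generator would produce an effective
sum of boundary divisors which is {\em strictly} positive on our curves
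and yet lies on a supporting hyperplane of the cone of such sums. The
hyperplane defines a weighted graph on the six markings. Exchanging two
markings shows that no vertex has three neighbors, and a second exchange
shows that none has two. A graph with disjoint edges is then ruled out
directly.

\

The geometric ingredients are not new. The use of curves moving in the
proposed generators, and three of our four families, come from
\cite{HT}. The inequality given by the fourth family appears in
\cite{Ca}. The closest earlier approach is \cite[\S 4]{Jo}, which also
reduces the problem to divisors on which a curve class vanishes.
Weighted graphs are a familiar way to handle the relations among
boundary divisors; see, for example, \cite{Fe}. Our contribution is the
use of strict inequalities and the exchange argument of
Section~\ref{sect:main}.

\section{Generalities on cones of divisors}
\label{sect:gen}

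Let $X$ be a smooth projective variety over an algebraically closed
field. We write $\NE^1(X)\subset \NS(X)\otimes\bR$ for the closed cone
generated by effective divisors, and $\N_1(X)\otimes\bR$ for the dual
space of curve classes. A finite set of divisors $\Sigma$ generates a
closed convex cone $C(\Sigma)$, with dual cone $C(\Sigma)^*$.

A curve class $\gamma$ {\em sweeps out} a prime divisor $A$ if the union
of the irreducible curves of class $\gamma$ contained in $A$ is Zariski
dense in $A$. In this case $D\cdot\gamma\ge 0$ for every prime divisor
$D\ne A$, because one of these curves is not contained in $D$.

We shall use the following standard threshold argument.

\begin{prop}\label{prop:convex}
Let $\Sigma$ be a finite set of divisors spanning $\NS(X)\otimes\bR$,
with sum $\Delta$, and let $\Xi$ be a set of curve classes on which
$\Delta$ is positive. Suppose that some class $D\notin C(\Sigma)$ is
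nonnegative on $\Xi$. Then there exist $P\in C(\Sigma)$ and a nonzero
$\rho\in C(\Sigma)^*$ such that
$$
P\cdot\rho=0 \quad\text{and}\quad
P\cdot\gamma>0 \ \text{ for all }\gamma\in\Xi .
$$
\end{prop}

\noindent{\em Proof:}
Since $\Sigma$ spans, $\Delta$ is an interior point of $C(\Sigma)$. The
segment from $\Delta$ to $D$ therefore meets the frontier of this closed
cone at a point $P=(1-t)\Delta+tD$ with $0<t<1$. This class is positive
on $\Xi$. Take for $\rho$ a linear form defining a supporting hyperplane
of $C(\Sigma)$ at $P$. $\square$

\section{Geometry of $\oM_{0,6}$}

\subsection{The blow-up description}

We recall Kapranov's model \cite{Ka}, in the form given in
\cite[\S 6.2]{Ha}. Let $p_1,\ldots,p_4$ be the coordinate points of
$\bP^3$, let $p_5=(1,1,1,1)$, and let $\ell_{ij}$ be the line through
$p_i$ and $p_j$. Then $\oM_{0,6}$ is obtained by blowing up the five
points and then the proper transforms of the ten lines. A smooth curve
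$(\bP^1,s_1,\ldots,s_6)$, normalized so that $s_5=0$ and $s_6=\infty$,
corresponds to the point
$$
(z_1,z_2,z_3,z_4)=(s_1,s_2,s_3,s_4).
$$
The hyperplane class $L$ and the exceptional divisors $E_i$ and $E_{ij}$
form a basis of $\NS(\oM_{0,6})$.

\subsection{The boundary}

There are $15$ boundary divisors $D_{ij}$, indexed by pairs of markings.
The other ten, $D_{ijk}=D_{lab}$, are indexed by the {\em splittings}
$ijk|lab$ of $\{1,\ldots,6\}$ into two triples. For
$\{i,j,k,l,a\}=\{1,\ldots,5\}$, the divisor $D_{ij}$ is the proper
transform of the plane through $p_k,p_l,p_a$, and
\begin{equation}\label{eq:classes}
\begin{gathered}
D_{i6}=E_i,\qquad D_{ij6}=E_{ij},\\
D_{ij}=L-E_k-E_l-E_a-E_{kl}-E_{ka}-E_{la}.
\end{gathered}
\end{equation}
In particular, the boundary divisors span $\NS(\oM_{0,6})$.

For every splitting $ijk|lab$ we have
\begin{equation}\label{eq:relation}
2D_{ijk}+(D_{ij}+D_{ik}+D_{jk})+(D_{la}+D_{lb}+D_{ab})=-K,
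\end{equation}
where $-K=4L-2\sum E_r-\sum E_{rs}$ is the anticanonical class. Indeed,
after permuting $1,\ldots,5$ we may take the splitting to be $126|345$,
and then \eqref{eq:classes} gives
$$
D_{12}+D_{34}+D_{35}+D_{45}=-K-E_1-E_2-2E_{12}.
$$
We only use that the left side of \eqref{eq:relation} is independent of
the splitting.

\subsection{Fixed-point divisors}

The group $\fS_6$ acts on $\oM_{0,6}$ by relabeling the markings, and it
permutes the boundary divisors accordingly. If $\sigma$ is a product of
three disjoint transpositions, let $F_\sigma$ be the closure of its
fixed locus in $M_{0,6}$. These $15$ loci are permuted transitively.

Take $\tau=(12)(34)(56)$. The automorphisms of $\bP^1$ exchanging $0$
and $\infty$ have the form $s\mapsto \lambda/s$, so a normalized smooth
curve is fixed by $\tau$ exactly when $s_1s_2=s_3s_4$. Hence $F_\tau$ is
a prime divisor, the proper transform of the smooth quadric
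$$
Q=\{z_1z_2=z_3z_4\}.
$$
This quadric contains $p_1,\ldots,p_5$ and the lines
$\ell_{13},\ell_{14},\ell_{23},\ell_{24}$. It meets each of the other
six lines $\ell_{ij}$ only at $p_i$ and $p_j$.

\section{Curves on surfaces in $\oM_{0,6}$}

\begin{prop}\label{prop:curves}
Let $\{i,j,k,l,a,b\}=\{1,\ldots,6\}$ and $\sigma=(ij)(kl)(ab)$. There
are curve classes $B_{ijk}$, $A_{ij}$, $A_{ij;k}$ and $R_\sigma$,
sweeping out $D_{ijk}$, $D_{ij}$, $D_{ij}$ and $F_\sigma$ respectively,
whose degrees on a combination of boundary divisors
$$
P=\sum_{\rm pairs}w_{rs}D_{rs}+\sum_{\rm splittings}u_{rst}D_{rst}
$$
are
\begin{align}
P\cdot B_{ijk}&=w_{ij}+w_{ik}+w_{jk}-u_{ijk},\label{eq:B}\\
P\cdot A_{ij}&=u_{ijk}+u_{ijl}+u_{ija}+u_{ijb}-2w_{ij},\label{eq:A}\\
P\cdot A_{ij;k}&=w_{kl}+w_{ka}+w_{kb}+u_{ijk}-w_{ij},\label{eq:Ak}\\
P\cdot R_\sigma&=w_{ij}+w_{kl}+w_{ab}
+u_{ika}+u_{ikb}+u_{ila}+u_{ilb}.\label{eq:R}
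\end{align}
Here $u_{ijk}$ and $u_{lab}$ denote the same coefficient.
\end{prop}

\noindent{\em Proof:}
By symmetry it suffices to construct one class of each kind.

Let $B_{345}$ be the class of a general fiber of $E_{12}\ra\ell_{12}$.
It sweeps out $E_{12}=D_{345}$.

The divisor $E_5=D_{56}$ is the plane of tangent directions at $p_5$,
blown up at the directions $q_1,\ldots,q_4$ of the lines
$\ell_{15},\ldots,\ell_{45}$. No three of the $q_i$ are collinear. Let
$A_{56}$ be the class of the proper transform of a general conic through
all four, and $A_{56;1}$ that of a general line through $q_1$. Both
sweep out $D_{56}$.

Finally, a general plane through $p_5$ avoids $p_1,\ldots,p_4$, is
transverse to all ten lines, and cuts $Q$ in a smooth conic. This conic
meets each of $\ell_{13},\ell_{14},\ell_{23},\ell_{24}$ in one reduced
point. It misses $\ell_{12}$ and $\ell_{34}$, and blowing up $p_5$
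separates it from the lines $\ell_{i5}$. Let $R_\tau$ be the class of
its proper transform, which sweeps out $F_\tau$.

The middle column below lists all the nonzero degrees of these curves on
the basis $L,E_i,E_{ij}$. Substituting in \eqref{eq:classes}, we find
that the divisors $D_{ij}$ with $i,j\le 5$ have degree $1$ if they
appear in the last column, and degree $0$ otherwise.
$$
\begin{array}{c|l|l}
\text{class}&\text{nonzero degrees on the basis}&\text{planes of degree }1\\
\hline
B_{345}& E_{12}\mapsto -1 & D_{34},\ D_{35},\ D_{45}\\
A_{56}& E_5\mapsto -2;\quad E_{15},E_{25},E_{35},E_{45}\mapsto 1&\text{none}\\
A_{56;1}& E_5\mapsto -1;\quad E_{15}\mapsto 1& D_{12},\ D_{13},\ D_{14}\\
R_\tau& L\mapsto 2;\quad E_5,E_{13},E_{14},E_{23},E_{24}\mapsto 1& D_{12},\ D_{34}
\end{array}
$$
Since $E_i=D_{i6}$ and $E_{ij}=D_{ij6}$, the four rows are the four
formulas. $\square$

\section{The effective cone}
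\label{sect:main}

\begin{thm}[Hassett--Tschinkel]\label{thm:main}
The $25$ boundary divisors and the $15$ divisors $F_\sigma$ generate
$\NE^1(\oM_{0,6})$. Moreover, the class of every prime divisor other
than the $F_\sigma$ is a nonnegative combination of boundary divisors.
\end{thm}

For the second assertion, compare the statement about the moving cone in
\cite[Proposition 5.2]{BM}.

\subsection{Proof of the theorem}

A finitely generated cone is closed, so the second assertion implies the
first. Let $\Sigma$ be the set of boundary divisors and $\Xi$ the set of
all classes in Proposition~\ref{prop:curves}. Suppose that
$D\notin C(\Sigma)$ is a prime divisor different from the $F_\sigma$.
Then $D$ is none of the $40$ divisors swept out by these classes, so it
is nonnegative on $\Xi$. The sum of the boundary divisors has degrees
$2,2,3,7$ on the four kinds of classes. Proposition~\ref{prop:convex}
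therefore yields
$$
P=\sum w_{ij}D_{ij}+\sum u_{ijk}D_{ijk},\qquad w_{ij},\,u_{ijk}\ge 0,
$$
for which {\em all the expressions \eqref{eq:B}--\eqref{eq:R} are
strictly positive}, and a class $\rho\ne0$ which is nonnegative on every
boundary divisor and satisfies $P\cdot\rho=0$.

Put $y_{ij}=D_{ij}\cdot\rho\ge 0$. Let $G$ be the graph on
$\{1,\ldots,6\}$ having an edge $ij$, of weight $y_{ij}$, whenever
$y_{ij}>0$. Define the weight of a splitting $ijk|lab$ to be the total
weight of the edges that it does not cut:
$$
W(ijk)=y_{ij}+y_{ik}+y_{jk}+y_{la}+y_{lb}+y_{ab}.
$$
By \eqref{eq:relation},
\begin{equation}\label{eq:weight}
W(ijk)+2D_{ijk}\cdot\rho \quad\text{is the same for all splittings.}
\end{equation}
Since $P\cdot\rho=0$, the class $\rho$ vanishes on each boundary divisor
having a positive coefficient in $P$. Consequently:
\begin{itemize}
\item[(a)] if $ij$ is an edge of $G$, then $w_{ij}=0$;
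\item[(b)] if $u_{ijk}>0$, then $D_{ijk}\cdot\rho=0$, and so $W(ijk)$
is maximal among the weights of all splittings.
\end{itemize}
By (a) and the positivity of \eqref{eq:B}, $G$ contains no triangle.

\

\noindent{\em Step 1. Every vertex has at most two neighbors.}

Suppose that the vertex $1$ has at least three, and number the other
vertices so that $y_{12}\le y_{13}\le y_{14}\le y_{15}\le y_{16}$. Then
$14,15,16$ are edges, so \eqref{eq:Ak} for $A_{23;1}$ gives
$$
u_{123}>w_{23}\ge 0.
$$
Now \eqref{eq:B} gives $w_{12}+w_{13}>u_{123}-w_{23}>0$. Thus $12$ and
$13$ are not both edges, and so $y_{12}=0$. As there are no triangles,
$y_{45}=y_{46}=y_{56}=0$. It follows that
$$
W(123)=y_{13}+y_{23}<y_{15}+y_{16}+y_{23}\le W(156),
$$
contrary to (b).

\

\noindent{\em Step 2. Every vertex has at most one neighbor.}

Otherwise, choose two edges with a common vertex whose total weight is
as large as possible, say $13$ and $23$. We claim that if $u_{12k}>0$,
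then $k$ is a neighbor of both $1$ and $2$.

This is clear for $k=3$, so we may assume $k=4$. Step 1 gives
$y_{35}=y_{36}=0$, and hence by (b)
$$
0\le W(124)-W(123)\le (y_{14}+y_{24})-(y_{13}+y_{23}).
$$
If $y_{24}=0$, then $y_{14}>y_{23}$, and the pair of edges $13,14$ is
heavier than the pair we chose. So $y_{24}>0$, and symmetrically
$y_{14}>0$. This proves the claim.

By the claim and Step 1, at most two of the four coefficients $u_{12k}$
are nonzero. For each of these $w_{1k}=w_{2k}=0$, so $u_{12k}<w_{12}$ by
\eqref{eq:B}. Thus $\sum_k u_{12k}\le 2w_{12}$, contrary to the
positivity of \eqref{eq:A}.

\

\noindent{\em Step 3. Conclusion.}

We now know that the edges of $G$ are disjoint. If there are three, then
by (a) and \eqref{eq:R} some splitting that cuts all three has a
positive coefficient. Its weight is zero, which is not maximal, contrary
to (b).

If there are one or two edges, let $12$ be one of them. Some splitting
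cuts no edge, so by (b) every splitting that separates $1$ from $2$ has
coefficient zero. Formula \eqref{eq:A} for $A_{13}$ and $A_{23}$ then
gives
$$
u_{123}>2w_{13},\qquad u_{123}>2w_{23}.
$$
Since $w_{12}=0$, we obtain $u_{123}>w_{12}+w_{13}+w_{23}$, contrary to
the positivity of \eqref{eq:B}.

So $G$ has no edges. Then $\rho$ vanishes on every $D_{ij}$, and by
\eqref{eq:weight} it takes the same value on all the $D_{ijk}$. Some
$u_{ijk}$ is positive by \eqref{eq:A}, so this value is zero. The
boundary divisors span $\NS(\oM_{0,6})$, hence $\rho=0$. This
contradiction proves Theorem~\ref{thm:main}. $\square$

\begin{rem}
The same curves recover the known fact that all $40$ generators are
needed. The description of $Q$ gives
$$
[F_\tau]=2L-E_1-\ldots-E_5-E_{13}-E_{14}-E_{23}-E_{24},
$$
so that $F_\tau\cdot R_\tau=-1$. We also have $D_{ij}\cdot A_{ij}=-2$
and $D_{ijk}\cdot B_{ijk}=-1$. Each generator is thus negative on a
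class which is nonnegative on the other $39$.
\end{rem}

\end{document}
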